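\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GH}{\cG({\rm Mod}_\cH)}

\begin{document}

\title{A Short Proof of Representation Stability for $0$-Hecke Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Laudone's theorem that the class of a finitely generated module over the $0$-Hecke category $\cH$ is an integer combination of classes of padded induced modules. The uniqueness asserted in that theorem is false as stated, because these classes are linearly dependent. We find all of their relations and prove uniqueness for an explicit subfamily, which is a basis of the Grothendieck group.
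\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Modules over the category ${\bf FI}$ organize sequences of symmetric group representations, and finite generation forces such a sequence to stabilize \cite{CEF}. Laudone \cite{Lau} introduced a category $\cH$ that plays the same role for the $0$-Hecke algebras $H_n(0)$. To a composition $\alpha$ and an integer $-1 \le k \le |\alpha|$ he attached a \emph{padded induced module} $M(\alpha,k)$. His main theorem \cite[Theorems 1.1, 5.6 and 6.1]{Lau} states that the class of every finitely generated $\cH$-module is a unique finite integer combination of the $[M(\alpha,k)]$.

We prove the existence statement in full. The uniqueness statement cannot be proved as written, because
\begin{equation}\label{counter}
[M((2),1)] + [M((1,1),0)] = [M((1,1),1)] + [M((2),0)].
\end{equation}
It becomes true once redundant modules are removed. Call the pair $(\alpha,k)$ \emph{reduced} if $k=-1$, or if $k$ is the sum of the last $r$ parts of $\alpha$ for some $r \ge 0$.

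\begin{theorem}\label{main}
Let $V$ be a finitely generated $\cH$-module over any field. There are integers $c_{\alpha,k}$, indexed by reduced pairs and almost all zero, such that
\[
[V] = \sum c_{\alpha,k}\,[M(\alpha,k)]
\]
in the Grothendieck group $\GH$. In particular $[V_d] = \sum c_{\alpha,k}[M(\alpha,k)_d]$ in the Grothendieck group of $H_d(0)$ for every $d$. These degreewise identities already determine the $c_{\alpha,k}$ uniquely.
\end{theorem}

Our second result says exactly how far uniqueness fails when all pairs are allowed. Here $D(\alpha)$ is the descent set of $\alpha$.

\begin{theorem}\label{relations}
For $1 \le k < |\alpha|$, let $\alpha'$ be the composition of $|\alpha|$ with $D(\alpha') = D(\alpha) \cup \{|\alpha|-k\}$. Then
\begin{equation}\label{rel}
[M(\alpha,k)] - [M(\alpha,k-1)] = [M(\alpha',k)] - [M(\alpha',k-1)].
\end{equation}
These identities generate all linear relations among the classes of padded induced modules.
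\end{theorem}

Equation \eqref{counter} is the case $\alpha=(2)$, $k=1$.

\subsection{Outline of Argument}
\begin{enumerate}
\item The modules $M(\alpha,k)$ have bases of words in two letters. These give noetherianity, polynomial growth and the relations \eqref{rel} (\S\S\ref{InducedSec}--\ref{PaddedSec}).
\item Suppose $\dim V_d$ grows with degree $k$. The $k$th derivative of $V$ is eventually constant, and a one-dimensional quotient of it gives a linear functional on $V_d$ for $d \gg 0$. Some reduced $M = M(\alpha,k)$ has a functional with the same eigenvalues (Lemma \ref{exist}).
\item The sum of the two functionals defines a quotient of $V \oplus M$ of dimension at most $\binom{d}{k}$ in degree $d \gg 0$ (Lemma \ref{small}). The images of $V$ and $M$ each fill this quotient up to lower order, and existence follows by induction (Theorem \ref{span}).
\item Uniqueness follows by inspecting one composition factor (Theorem \ref{indep}).
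\end{enumerate}

\subsection{Relation to Previous Work}
\begin{itemize}
\item The category $\cH$, the modules $M(\alpha,k)$, their bases, the derivative of an $\cH$-module and the existence statement all come from \cite{Lau}, which contains the only earlier proof we know. That proof goes through a classification of the simple objects in a sequence of Serre quotients, and one of its steps is incorrect (Remark \ref{gaps}). We use no quotient categories and assume no lemma of \cite{Lau}. All our references are to the arXiv version, which we have not compared with the journal version.
\item Proposition \ref{noeth} is the Gr\"obner argument of Sam and Snowden for ${\bf OI}$ \cite{SS}, on which \cite{Lau} also relies. Lemma \ref{composition} is a case of the shuffle rule for induced modules \cite{KT}. The Grothendieck group for ${\bf OI}$ is treated in \cite{GS}.
\item Derivatives are a standard tool for ${\bf FI}$ and ${\bf OI}$; see \cite{CE, GL}. The idea that the $k$th derivative controls a module of degree $k$ up to lower degree descends from the cross effects of Eilenberg and Mac Lane. Djament and Vespa \cite{DV} develop it for ${\bf FI}$ and other symmetric monoidal categories. Steps (2) and (3) adapt it to $\cH$, and the quotient in step (3) is a concrete form of the usual map to a coinduced module.
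\end{itemize}

\subsection{Conventions}
We work over an arbitrary field $\bk$ and write $H_n$ for $H_n(0)$. The group $\GH$ is the Grothendieck group of finitely generated $\cH$-modules. Beyond the facts about $H_n$ stated in \S\ref{HeckeSec}, we use only Hilbert's basis theorem and the existence of Hilbert polynomials for graded quotients of a polynomial ring.

\section{Background}
\subsection{Compositions}
We write $\alpha \vDash n$ when $\alpha=(\alpha_1,\dots,\alpha_\ell)$ is a list of positive integers with sum $|\alpha| = n$. The empty list is allowed. Put
\[
S(\alpha) = \{\alpha_1+\dots+\alpha_i : 1 \le i \le \ell\}, \qquad D(\alpha) = S(\alpha)\setminus\{n\}.
\]
A composition is determined by $S(\alpha)$, or by $n$ and $D(\alpha)$. Concatenation is written $\eta+\tau$. The reduced pairs with $k \ge 0$ are thus the pairs $(\eta+\tau,|\tau|)$, and such a pair determines $\eta$ and $\tau$.

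\subsection{The $0$-Hecke Algebra}\label{HeckeSec}
The algebra $H_n$ has generators $\pi_1,\dots,\pi_{n-1}$, subject to $\pi_i^2=\pi_i$ and the braid relations. It has a basis $\{\pi_w\}$ indexed by permutations of $[n]$. We use two standard facts.
\begin{itemize}
\item The simple $H_n$-modules are the lines $\bC_\alpha$ for $\alpha \vDash n$, where $\pi_i$ acts by $0$ if $i \in D(\alpha)$ and by $1$ otherwise \cite{Nor}. Hence the simple $H_a \otimes H_b$-modules are the lines $\bC_\alpha \boxtimes \bC_\beta$.
\item Call a permutation of $[a+b]$ a \emph{shuffle} if it increases on $[1,a]$ and on $[a+1,a+b]$. The $\binom{a+b}{b}$ shuffles are the minimal coset representatives for $\mathfrak{S}_a \times \mathfrak{S}_b$ \cite[\S1.10]{Hum}. So $H_{a+b}$ is a free right $H_a\otimes H_b$-module on the $\pi_w$, and a free left module on the $\pi_{w^{-1}}$, as $w$ ranges over shuffles.
\end{itemize}

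\subsection{The $0$-Hecke Category}
The objects of $\cH$ are the sets $[n]$ for $n \ge 0$. For $n \le d$, the morphisms $[n]\to[d]$ are the elements $\pi_w \in H_d$, modulo right multiplication by $\pi_{n+1},\dots,\pi_{d-1}$. In the diagrams of \cite[\S2.5]{Lau}, this means that crossings among dummy strands are forgotten. Composition is multiplication. An \emph{$\cH$-module} is therefore a sequence of $H_n$-modules $V_n$ with $H_n$-linear maps $\iota\colon V_n \to V_{n+1}$ such that
\begin{equation}\label{axiom}
\pi_{n+1}\iota^2 = \iota^2 \quad\text{on } V_n.
\end{equation}
It follows that $\pi_{n+1},\dots,\pi_{d-1}$ fix $\iota^{d-n}V_n$ pointwise.

For $1 \le j \le n+1$ define $\partial_j = \pi_j\pi_{j+1}\cdots\pi_n\iota\colon V_n \to V_{n+1}$, so that $\partial_{n+1}=\iota$. The relations of $H_{n+1}$ give, for $1 \le i \le n$,
\begin{equation}\label{commute}
\pi_i\partial_j =
\begin{cases}
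\partial_j\pi_i & i<j-1,\\
\partial_{j-1} & i=j-1,\\
\partial_j & i=j,\\
\partial_j\pi_{i-1} & i>j.
\end{cases}
\end{equation}
In particular $H_{n+1}\iota z \subseteq \sum_j \partial_j H_n z$ for $z \in V_n$. So $V$ is finitely generated if and only if every $V_n$ is finite dimensional and $V_{n+1}=\sum_j\partial_jV_n$ for $n \gg 0$.

\section{Induced Modules}\label{InducedSec}
For $\alpha \vDash n$, the \emph{induced module} $M(\alpha)$ is freely generated by a copy of $\bC_\alpha$ in degree $n$. For $d \ge n$,
\[
M(\alpha)_d = \bk[{\rm Hom}_\cH([n],[d])]\otimes_{H_n}\bC_\alpha = H_d \otimes_{H_n\otimes H_{d-n}} (\bC_\alpha\boxtimes\bk),
\]
where the generators of $H_{d-n}$ act on $\bk$ by $1$. Let $\epsilon_j \in \{0,1\}$ be the scalar by which $\pi_j$ acts on $\bC_\alpha$.

\begin{lemma}\label{words}
The space $M(\alpha)_d$ has a basis of the words $u=u_1\cdots u_d$ in two letters $x,y$ having exactly $n$ letters $x$. The map $\partial_j$ inserts $y$ in position $j$, and
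\[
\pi_i u=
\begin{cases}
u_1\cdots u_{i-1}\,yx\,u_{i+2}\cdots u_d & \text{if } u_iu_{i+1}=xy,\\
u & \text{if } u_i=y,\\
\epsilon_j u & \text{if } u_iu_{i+1}=xx \text{ and $u_i$ is the $j$th $x$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
For a shuffle $w$, label the basis vector $\pi_w\otimes 1$ by the word $u$ with $x$ in positions $w(1),\dots,w(n)$. Let $s_i$ be the transposition $(i,i+1)$. If $u_iu_{i+1}=xy$, then $s_iw$ is a longer shuffle and $\pi_i\pi_w=\pi_{s_iw}$. If $u_iu_{i+1}=yx$, then $s_iw$ is shorter than $w$ and $\pi_i\pi_w=\pi_w$. If $u_i=u_{i+1}$, then $\pi_i\pi_w=\pi_w\pi_j$ with $j=w^{-1}(i)$, and $\pi_j$ passes through the tensor product. Finally, $\iota$ appends a $y$, and $\pi_j\cdots\pi_d$ moves it to position $j$.
\end{proof}

We order words of equal length lexicographically, with $x<y$.

\begin{proposition}\label{noeth}
A finitely generated $\cH$-module $V$ is noetherian, and $\dim V_d$ agrees with a polynomial in $d$ for $d \gg 0$.
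\end{proposition}

\begin{proof}
Suppose $V$ is generated in degrees $\le g$. Choose bases adapted to composition series of $V_0,\dots,V_g$, and adjoin their vectors as generators one at a time. This gives a finite filtration of $V$ whose factors are quotients of induced modules. So we may assume $V$ is a quotient of $M(\alpha)$, with $\alpha \vDash n$.

Identify the word $y^{a_0}xy^{a_1}\cdots xy^{a_n}$ with the monomial $t_0^{a_0}\cdots t_n^{a_n}$. Each $\partial_j$ preserves the strict order on words, and any multiple $t_iu$ of a word $u$ equals $\partial_ju$ for some $j$. Hence the leading words of the nonzero homogeneous elements of a submodule $U \subseteq M(\alpha)$ span a monomial ideal $I(U)$, and $\dim U_d=\dim I(U)_{d-n}$. In particular $U\subsetneq U'$ implies $I(U)\subsetneq I(U')$. Both claims now follow from the corresponding facts for $\bk[t_0,\dots,t_n]$.
\end{proof}

Write $\deg V$ for the degree of this polynomial, with $\deg V=-1$ if it is zero. If $k \ge 0$ and $\deg V\le k$, let $e_k(V)$ be $k!$ times the coefficient of $d^k$. This is a nonnegative integer. It is additive in short exact sequences, and it vanishes exactly when $\deg V<k$.

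\section{Padded Induced Modules}\label{PaddedSec}
Let $\alpha\vDash n$. The module $M(\alpha,-1)$ is $\bC_\alpha$, placed in degree $n$, and $M(\alpha,n)=M(\alpha)$. For $0\le k<n$, the module $M(\alpha,k)$ is defined in \cite[\S4]{Lau} as $M(\alpha)/A_{\alpha,k}$, where $A_{\alpha,k}$ is generated by the word $x^{n-k-1}yx^{k+1}$.

By Lemma \ref{words}, the words that do not begin with $x^{n-k}$ span a submodule. Each of them arises from $x^{n-k-1}yx^{k+1}$ by moving the $y$ to the left and inserting further letters $y$, so this submodule is $A_{\alpha,k}$. Thus, for $0 \le k \le n$, \emph{the module $M(\alpha,k)$ has a basis of the words that begin with $x^{n-k}$}, and the other words are zero in it. It has dimension $\binom{d-n+k}{k}$ in degree $d \ge n$. So it has degree $k$, and $e_k(M(\alpha,k))=1$.

Let $D_\alpha(u)$ be the set of positions $i$ such that either $u_iu_{i+1}=xy$, or $u_iu_{i+1}=xx$ and $u_i$ is the $j$th $x$ for some $j\in D(\alpha)$.

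\begin{lemma}\label{composition}
For $k\ge0$, the composition factors of $M(\alpha,k)_d$ are indexed by its basis words $u$. The factor indexed by $u$ has descent set $D_\alpha(u)$.
\end{lemma}

\begin{proof}
Each $\pi_i$ is triangular for the order on words. Its diagonal entry at $u$ is $0$ if $i \in D_\alpha(u)$, and $1$ otherwise.
\end{proof}

\begin{proposition}\label{relholds}
The relations \eqref{rel} hold.
\end{proposition}

\begin{proof}
The kernel of the surjection $M(\alpha,k)\to M(\alpha,k-1)$ is spanned by the words beginning with $x^{n-k}y$. In these words the $(n-k)$th $x$ is not adjacent to the next $x$, so $\epsilon_{n-k}$ never enters the formulas of Lemma \ref{words}. All the other $\epsilon_j$ are the same for $\alpha$ and $\alpha'$. Hence the kernels for $\alpha$ and $\alpha'$ are isomorphic $\cH$-modules.
\end{proof}

\section{The Derivative}
The \emph{derivative} of an $\cH$-module $V$ is given by $(\Delta V)_n=V_{n+1}/\iota V_n$, with the restricted action of $H_n$. Its transition map is induced by $\partial_{n+1}=\pi_{n+1}\iota\colon V_{n+1}\to V_{n+2}$. This map is $H_n$-linear, and it sends $\iota V_n$ into $\iota V_{n+1}$ by \eqref{axiom}. The axiom \eqref{axiom} holds for $\Delta V$ because, on $V_{n+1}$,
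\[
\pi_{n+1}\pi_{n+2}\pi_{n+1}\iota^2=\pi_{n+2}\pi_{n+1}\pi_{n+2}\iota^2=\pi_{n+2}\pi_{n+1}\iota^2.
\]
The maps $\partial_j$ of $\Delta V$ are induced by the maps $\partial_j$ of $V$. By induction on $k$,
\begin{equation}\label{iterate}
(\Delta^kV)_N=V_{N+k}\Big/\sum_{j=N+1}^{N+k}\partial_jV_{N+k-1},
\end{equation}
with transition map induced by $\partial_{N+1}$. By \eqref{commute}, the action of $H_N\otimes H_k \subseteq H_{N+k}$ descends to this quotient, and the transition maps commute with the factor $H_k$.

\begin{lemma}\label{derivative}
Let $V$ be finitely generated. Then $\iota$ is injective on $V_n$ for $n\gg0$, and $\Delta V$ is finitely generated. If $k \ge 0$ and $\deg V\le k$, then $\dim(\Delta^kV)_N=e_k(V)$ for $N\gg0$.
\end{lemma}

\begin{proof}
The kernels of $\iota$ form a submodule on which $\iota$ is zero. It is finitely generated by Proposition \ref{noeth}, so it vanishes in large degrees. The equality $V_{n+1}=\sum_{j\le n+1}\partial_jV_n$ gives $(\Delta V)_n=\sum_{j\le n}\partial_j(\Delta V)_{n-1}$, so $\Delta V$ is finitely generated. Finally, $\dim(\Delta V)_n=\dim V_{n+1}-\dim V_n$ for $n\gg0$, and we apply this $k$ times.
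\end{proof}

\begin{definition}
Let $\eta\vDash m$ and $\tau\vDash k$. A \emph{leading functional of type $(\eta,\tau)$} on $V$ is a family of nonzero $H_N\otimes H_k$-linear maps
\[
\lambda_N\colon V_{N+k}\longrightarrow \bC_{\eta+(N-m)}\boxtimes\bC_\tau = \bk \qquad (N\gg0)
\]
such that $\lambda_{N+1}\partial_{N+1}=\lambda_N$, and $\lambda_N\partial_j=0$ for $N<j\le N+k$.
\end{definition}

The last two conditions say that the $\lambda_N$ factor through \eqref{iterate}, compatibly with the transition maps.

\begin{lemma}\label{exist}
Let $V$ be finitely generated with $\deg V\le k$, where $k \ge 0$.
\begin{enumerate}[\rm(a)]
\item We have $e_k(V) \ge 1$ if and only if $V$ has a leading functional of some type $(\eta,\tau)$ with $|\tau|=k$.
\item For all $\eta$ and $\tau$, the module $M(\eta+\tau,|\tau|)$ has a leading functional of type $(\eta,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
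(a) Put $W=\Delta^kV$. If such a functional exists, then $W_N\ne0$ for $N\gg0$, so $e_k(V)\ge1$ by Lemma \ref{derivative}.

Conversely, suppose $e_k(V)\ge1$. By Lemma \ref{derivative}, applied to $V$ and to $W$, there is an $r$ such that $\iota\colon W_N\to W_{N+1}$ is a bijection of nonzero spaces for all $N\ge r$. Choose a simple quotient $W_{r+1}\to\bC_\gamma\boxtimes\bC_\tau$ over $H_{r+1}\otimes H_k$. Transport it along $\iota$ to a functional $\lambda_N$ on $W_N$ for each $N>r$. This functional is $H_{r+1}\otimes H_k$-linear. The remaining generators $\pi_{r+1},\dots,\pi_{N-1}$ of $H_N$ act as the identity on $W_N=\iota^{N-r}W_r$. So $\lambda$ has type $(\eta,\tau)$, where $\eta$ is $\gamma$ with its last part removed.

(b) Let $\eta \vDash m$ and $\tau \vDash k$. For $N>m$, let $\lambda_N$ take the coefficient of the word $u=x^my^{N-m}x^k$. Since $\partial_j$ inserts $y$ in position $j$, both conditions involving the $\partial_j$ hold. For $i\ne N$ we have $u_iu_{i+1}\ne yx$, so $\pi_i$ sends no other word to $u$. Thus $\lambda_N\pi_i=0$ if $i$ lies in
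\[
D_{\eta+\tau}(u)=S(\eta)\cup(N+D(\tau)),
\]
and $\lambda_N\pi_i=\lambda_N$ for every other $i \ne N$. These are the required eigenvalues.
\end{proof}

\begin{lemma}\label{small}
Let $\nu$ be a leading functional of type $(\eta,\tau)$ on an $\cH$-module $X$, and let $k=|\tau|$. Then $\nu$ factors through a quotient module $Q$ of $X$ with $\dim Q_d\le\binom dk$ for $d\gg0$.
\end{lemma}

\begin{proof}
Suppose $\nu_N$ is defined for $N\ge N_0$. For these $N$ put
\[
U_{N+k}=\{z\in X_{N+k} : \nu_N(hz)=0\text{ for all }h\in H_{N+k}\},
\]
and put $U_d=0$ for $d<N_0+k$. Each $U_d$ is stable under $H_d$.

Every $\nu_{N+1}\partial_j$ is a scalar multiple of $\nu_N$. For $j\ge N+1$ this is part of the definition. For $j\le N$ it holds because $\partial_j=\pi_j\cdots\pi_N\partial_{N+1}$, and $\pi_j,\dots,\pi_N$ act on $\nu_{N+1}$ by scalars. Since $H_{N+k+1}\iota z\subseteq\sum_j\partial_jH_{N+k}z$, we get $\iota U_{N+k}\subseteq U_{N+k+1}$. So $U$ is a submodule, and $\nu$ factors through $Q=X/U$.

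As a left $H_N\otimes H_k$-module, $H_{N+k}$ has $\binom{N+k}{k}$ generators. Since $H_N \otimes H_k$ acts on $\nu_N$ by scalars, it suffices to test these generators in the definition of $U_{N+k}$. Thus $U_{N+k}$ has codimension at most $\binom{N+k}{k}$.
\end{proof}

\section{Grothendieck Group}
\begin{theorem}\label{span}
The classes $[M(\alpha,k)]$ of reduced pairs span $\GH$.
\end{theorem}

\begin{proof}
Let $V$ be finitely generated of degree $k$. If $k=-1$, then $V$ is finite dimensional, and its composition factors are modules $M(\alpha,-1)$. For $k\ge0$ we use induction on $k$, and then on $e_k(V)$.

By Lemma \ref{exist}, $V$ has a leading functional $\lambda$ of some type $(\eta,\tau)$ with $|\tau|=k$, and $M=M(\eta+\tau,k)$ has a leading functional $\mu$ of the same type. Then $(v,z)\mapsto\lambda_N(v)+\mu_N(z)$ is a leading functional on $V\oplus M$. Let $Q$ be the quotient given by Lemma \ref{small}, so that $e_k(Q)\le1$. Let $f\colon V\to Q$ and $g\colon M\to Q$ be the natural maps.

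The functionals $\lambda$ and $\mu$ factor through $f(V)$ and $g(M)$ respectively. Lemma \ref{exist}(a) now gives
\[
e_k(f(V))=e_k(g(M))=e_k(Q)=1.
\]
Since $e_k(M)=1$, the modules $\ker g$, $\operatorname{coker}f$ and $\operatorname{coker}g$ have degree less than $k$. Also $e_k(\ker f)=e_k(V)-1$. All four are finitely generated by Proposition \ref{noeth}, so the induction hypothesis applies to them. The identity
\[
[V]=[M]+[\ker f]-[\operatorname{coker}f]-[\ker g]+[\operatorname{coker}g]
\]
completes the proof.
\end{proof}

\begin{theorem}\label{indep}
Suppose that a finite sum over reduced pairs satisfies $\sum c_{\alpha,k}[M(\alpha,k)_d]=0$ for all $d$. Then every $c_{\alpha,k}$ is zero.
\end{theorem}

\begin{proof}
The $M(\alpha,-1)$ are distinct simple modules, so it suffices to show that no pair with $k\ge0$ has a nonzero coefficient. Suppose one does. Among such pairs choose $(\eta+\tau,k)$, with $k=|\tau|$, so that $k$ is maximal and then $|D(\tau)|$ is maximal. Put $m=|\eta|$, and take $N$ larger than $|\alpha|$ for every $\alpha$ in the sum. Consider the word
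\[
u=x^my^{N-m}z_1\cdots z_k,\qquad
z_j=\begin{cases}x& j\in D(\tau),\\ xy& j\notin D(\tau).\end{cases}
\]
Let $d$ be its length. The set $D=D_{\eta+\tau}(u)$ consists of $S(\eta)$ and the positions of the last $k$ letters $x$ of $u$, all of which exceed $N$. By Lemma \ref{composition}, the simple $H_d$-module with descent set $D$ occurs in $M(\eta+\tau,k)_d$. We claim that it occurs in no other term with nonzero coefficient, which is a contradiction.

The terms $M(\alpha,-1)$ vanish in degree $d \ge N$. So suppose $D=D_{\eta'+\tau'}(u')$ for a basis word $u'$ of a term $M(\eta'+\tau',|\tau'|)_d$ with nonzero coefficient. The word $u'$ has an $x$ in every position belonging to $D$. It begins with $x^{|\eta'|}$, where $|\eta'|<N$, and it has only $|\tau'|\le k$ other letters $x$. These must fill the $k$ positions of $D$ beyond $N$. Hence $|\tau'|=k$ and
\[
u'=x^{|\eta'|}y^{N-|\eta'|}z_1\cdots z_k.
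\]
The part of $D$ in $[N]$ now gives $S(\eta')=S(\eta)$, so $\eta'=\eta$. For $j\in D(\tau)$, the letter $z_j$ is followed by an $x$ and its position lies in $D$, which forces $j\in D(\tau')$. Thus $D(\tau)\subseteq D(\tau')$, and maximality gives $\tau'=\tau$.
\end{proof}

\section{Representation Stability}
\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{span} gives the decomposition of $[V]$. The functor $V\mapsto V_d$ is exact, so the same decomposition holds in every degree. Uniqueness is Theorem \ref{indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
The relations hold by Proposition \ref{relholds}. If $(\alpha,k)$ is not reduced, then $1\le k<|\alpha|$, and \eqref{rel} expresses it through the reduced pair $(\alpha',k)$ and two pairs with second entry $k-1$. By induction on $k$, every formal combination of pairs is congruent modulo \eqref{rel} to a combination of reduced pairs. By Theorem \ref{indep}, the latter vanishes in $\GH$ only if all its coefficients are zero.
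\end{proof}

\begin{remark}\label{gaps}
Two steps of the argument in \cite{Lau} fail.

First, the proof of \cite[Theorem 5.6]{Lau} uses Hilbert polynomials to reduce linear independence to the case of a fixed $k$. In the relation \eqref{counter}, the two terms with $k=1$ are distinct but have the same Hilbert polynomial, so this reduction is not valid.

Second, the existence proof uses \cite[Theorem 5.1]{Lau}, which asserts that $B\subseteq A_{\alpha,k}$ whenever $M(\alpha)/B$ has degree $k$. Take $\alpha=(1)$, and let $B_d$ consist of the combinations of words whose coefficients sum to zero. This is a submodule, since $\iota$ and the $\pi_i$ send words of $M((1))$ to words. The quotient has degree $0$, yet $xy-yx$ lies in $B$ and not in $A_{(1),0}$. Theorem \ref{span} shows that the existence statement is nevertheless correct.
\end{remark}

\end{document}
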